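\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\title{Ricci Flow from K\"ahler--Einstein to Non-K\"ahler Einstein Metrics\\ and the Instability of the K\"ahler Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured that the set of K\"ahler metrics is dynamically stable under the Ricci flow. We show that this is false in high dimensions. For every $n\ge 200$ the manifold of complete flags in $\mathbb C^n$ carries an ancient Ricci flow which, after rescaling, emerges from the K\"ahler--Einstein metric and converges to an Einstein metric that is not K\"ahler for any complex structure. Thus an arbitrarily small perturbation of a K\"ahler--Einstein metric can have a non-K\"ahler singularity model. The flow lies in an invariant cone of metrics, defined by reversed triangle inequalities, and the instability comes from the inequality $\zeta(3)<\zeta(2)$. We also show that the coindex of the K\"ahler--Einstein metric among invariant metrics exceeds the known lower bound $b_2-1$ by at least $\lfloor n/300\rfloor$.
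\end{abstract}

\noindent{\it Key words:} Ricci flow; K\"ahler--Einstein metrics; flag manifolds; ancient solutions

\noindent{\it 2020 Mathematics Subject Classification:} 53E20; 53C25; 53C30; 32Q20

\section{Introduction}

A Ricci flow on a closed manifold is a family of Riemannian metrics $g(s)$ satisfying $\partial_sg=-2\Ric(g)$. If the flow becomes singular in finite time, the limits of its parabolic rescalings are its singularity models. A flow that starts at a K\"ahler metric remains K\"ahler, and its singularity models are K\"ahler as well. The K\"ahler metrics thus form an invariant set, and one would like to know whether this set is stable. The simplest homogeneous examples suggest that it is. On $\mathbb{CP}^{2m+1}$ the rescaled flow runs from the non-K\"ahler homogeneous Einstein metric to the Fubini--Study metric~\cite{BKN}. On ${\rm SU}(3)/T^2$ it runs from the normal Einstein metric to each of the three K\"ahler--Einstein metrics~\cite{GM}.

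Isenberg, Knopf and \v Se\v sum~\cite{IKS} discuss the conjecture that the K\"ahler metrics form a stable subset, and support it by a study of non-K\"ahler flows in dimension four that become asymptotically K\"ahler near their singularities. The conjecture is usually stated informally. At a K\"ahler--Einstein metric it has two natural readings: the rescaled flow of every sufficiently close metric stays close to the K\"ahler metrics, or every such flow has K\"ahler singularity models.

Most of what is known about this case concerns the initial motion of the flow. K\"ahler--Einstein metrics of nonpositive scalar curvature are linearly stable~\cite{DWW}. For positive scalar curvature, changing the K\"ahler class gives $b_2-1$ unstable directions~\cite{CHI}, but these are tangent to the K\"ahler metrics. The quadric $Q_3$ is linearly unstable although $b_2=1$~\cite{CHI}. Kr\"oncke showed that linear instability produces ancient flows, and that even $\mathbb{CP}^m$, $m\ge2$, is dynamically unstable~\cite{Kroncke}. These results do not identify the singularities that the departing flows develop. Among invariant metrics on flag manifolds, Lauret and Will~\cite{LW} proved that the K\"ahler--Einstein metric has no unstable direction when $b_2=1$.

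Here we show that both readings of the conjecture fail. Let $F_n={\rm SU}(n)/T^{n-1}$ be the manifold of complete flags in $\mathbb C^n$. It has real dimension $n(n-1)$ and $b_2=n-1$. Let $g_{\rm KE}$ be its invariant K\"ahler--Einstein metric, with $\Ric=g_{\rm KE}$. For every $n\ge200$ we prove the following three statements.

\medskip
\noindent{\bf A.} {\it There is a Ricci flow $g(s)$, $-\infty<s<\frac12$, of invariant metrics on $F_n$ such that, smoothly,
\[
\lim_{s\to-\infty}\frac{g(s)}{1-2s}=g_{\rm KE},\qquad \lim_{s\to1/2}\frac{g(s)}{1-2s}=g_\infty .
\]
The metric $g_\infty$ is Einstein, and no metric in some $C^1$ neighborhood of $g_\infty$ is K\"ahler for any complex structure.}

\medskip
\noindent{\bf B.} {\it There is an open convex cone of invariant metrics, with $g_{\rm KE}$ on its boundary, that has the following property. If a Ricci flow starts in the cone, becomes singular at time $T$, and $g(s)/(T-s)$ converges to a Riemannian metric, then the limit is not K\"ahler.}

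\medskip
\noindent{\bf C.} {\it The Hessian at $g_{\rm KE}$ of the scalar curvature, on invariant metrics of fixed volume, has at least $b_2-1+\max\{1,\lfloor n/300\rfloor\}$ positive eigenvalues.}

\medskip
Products with projective spaces give flows with the limiting behavior in A in every even dimension $\ge 39800$. We know of no earlier example of a Ricci flow that joins a K\"ahler--Einstein metric to a non-K\"ahler Einstein metric in this direction.

The proof has two ingredients. An invariant metric on $F_n$ is a collection of positive numbers $x_{ij}$, and it is K\"ahler for the standard complex structure when $x_{ik}=x_{ij}+x_{jk}$ for $i<j<k$. First, the flow preserves the inequalities $x_{ik}\ge x_{ij}+x_{jk}$, and the cone that they define contains only one K\"ahler--Einstein metric up to scale. Second, subtracting a small multiple of the normal metric from $g_{\rm KE}$ moves into this cone, and for large $n$ this direction is unstable modulo the K\"ahler directions. We combine these facts by a shooting argument of Wa\.zewski type. The use of compactness and mountain pass arguments for homogeneous Einstein metrics is due to B\"ohm, Wang and Ziller~\cite{BWZ}. In our cone the required compactness has a short direct proof, which we give.

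Section~\ref{S2} sets up the flow as a gradient system. In Section~\ref{S3} we study it on the cone. Section~\ref{S4} contains the second variation and the proof of~C. Statements A and B are proved in Section~\ref{S5}, and Section~\ref{S6} describes what is left open.

\section{Invariant metrics on the flag manifold}\label{S2}

The tangent space of $F_n$ at the base point is the sum of $N=n(n-1)/2$ pairwise inequivalent root planes $\mathfrak m_{ij}$, $i<j$. Let $Q(X,Y)=-2\operatorname{tr}XY$ on $\mathfrak{su}(n)$. The invariant metrics are
\[
g=\sum_{i<j}x_{ij}\,Q|_{\mathfrak m_{ij}},\qquad x\in\R_+^N,
\]
and we set $x_{ji}=x_{ij}$. The normal metric is the vector $\one$, all of whose entries are $1$. The Ricci tensor is $\sum r_{ij}Q|_{\mathfrak m_{ij}}$, where
\begin{equation}\label{ricci}
r_{ij}=1+\sum_{l\ne i,j}\tau_{ij}^l,\qquad
\tau_{ij}^l=\frac{x_{ij}^2-(x_{il}-x_{jl})^2}{4x_{il}x_{jl}}.
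\end{equation}
This is the standard formula for the Ricci tensor of a diagonal metric, see~\cite{Arv}, \cite[Lemma~1.1]{PS} or \cite[Section~2.2]{BF}. Relative to the negative of the Killing form, which is $nQ$, the nonzero structure constants are those of the triples $\mathfrak m_{ij},\mathfrak m_{jl},\mathfrak m_{il}$, and they equal $1/n$.

\subsection{The gradient system}

We work with the rescaled flow
\begin{equation}\label{flow}
\dot x_{ij}=x_{ij}-r_{ij}(x).
\end{equation}
Since $r$ is homogeneous of degree $0$, $x(t)$ solves \eqref{flow} exactly when
\begin{equation}\label{unscale}
g(s)=(1-2s)\,x(t),\qquad t=-\log(1-2s),
\end{equation}
is a Ricci flow. The fixed points of \eqref{flow} are the invariant metrics with $\Ric=g$.

For $i<j<k$ define the {\it defect}
\[
D_{ijk}(x)=x_{ik}-x_{ij}-x_{jk}.
\]
The four defects of a quadruple $i<j<k<l$ are related by
\begin{equation}\label{cocycle}
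D_{ijk}+D_{ikl}=D_{ijl}+D_{jkl}.
\end{equation}
Consider the function
\begin{equation}\label{Wdef}
W(x)=\sum_{i<j}\frac{r_{ij}}{x_{ij}}+\sum_{i<j}\log x_{ij}.
\end{equation}
The first sum is half the scalar curvature. With $a=x_{ij}$, $b=x_{jk}$, $c=x_{ik}$, a triple $i<j<k$ contributes to it the amount
\[
\frac{\tau_{ij}^k}{a}+\frac{\tau_{jk}^i}{b}+\frac{\tau_{ik}^j}{c}
=\frac{2(ab+bc+ca)-a^2-b^2-c^2}{4abc}=\frac1c-\frac{D_{ijk}^2}{4abc}.
\]
The last expression gives
\begin{equation}\label{W}
W(x)=\sum_{i<j}\left(\frac{j-i}{x_{ij}}+\log x_{ij}\right)-\frac14\sum_{i<j<k}\frac{D_{ijk}^2}{x_{ij}x_{jk}x_{ik}}.
\end{equation}
The middle expression is symmetric in $a,b,c$, and its derivative with respect to $c$ is $-\tau_{ik}^j/c^2$. Hence $\partial W/\partial x_{ij}=(x_{ij}-r_{ij})/x_{ij}^2$. In the coordinates $y_{ij}=\log x_{ij}$, equation \eqref{flow} is therefore the Euclidean gradient system
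\begin{equation}\label{gradient}
\dot y=\nabla W,\qquad (\nabla W)_{ij}=1-\frac{r_{ij}}{x_{ij}},
\end{equation}
of a real analytic function on $\R^N$.

\subsection{Two cones of metrics}\label{cones}

{\bf 1) K\"ahler metrics.} Let $K\subset\R^N$ be the subspace on which all defects vanish. It has dimension $n-1$ and consists of the vectors $u_{ij}=\phi_j-\phi_i$, $i<j$. The cone $\cK=K\cap\R_+^N$ is parametrized by
\[
x(a)_{ij}=a_i+\dots+a_{j-1},\qquad a\in\R_+^{n-1}.
\]
These are the invariant K\"ahler metrics for the standard complex structure. Those for the other invariant complex structures are obtained by permuting the indices~\cite[Chapter~8]{Besse}.

On $\cK$ we have $\tau_{ij}^l=1$ for $i<l<j$ and $\tau_{ij}^l=0$ otherwise, so $r_{ij}=j-i$. Thus $\cK$ is invariant, and on it \eqref{flow} becomes
\begin{equation}\label{KRF}
\dot a_i=a_i-1.
\end{equation}
The only fixed point in $\cK$ is $x^0_{ij}=j-i$, which is $g_{\rm KE}$. We write $W_0=W(x^0)$. Each term of the first sum in \eqref{W} has its unique minimum at $x_{ij}=j-i$ and tends to $+\infty$ at $0$ and at $\infty$. Consequently $W>W_0$ on $\cK\setminus\{x^0\}$, and $W(x(a))\to+\infty$ as $a$ leaves the compact subsets of $\R_+^{n-1}$.

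\medskip
\noindent{\bf 2) Superadditive metrics.} Let
\[
C=\{u\in\R^N\colon D_{ijk}(u)\ge0\ \text{for all}\ i<j<k\},\qquad \cU=C\cap\R_+^N .
\]
The vector $-\one$ has all defects equal to $1$, so it is interior to $C$.

{\it A metric in $\cU\setminus\cK$ has a $C^1$ neighborhood in which no metric, invariant or not, is K\"ahler for any complex structure.}

Suppose that $x\in\cU$ is a $C^1$ limit of metrics with parallel orthogonal complex structures $J_\nu$. In local coordinates, the equation $\nabla J_\nu=0$ expresses the derivatives of $J_\nu$ through $J_\nu$ and the Christoffel symbols. So a subsequence converges in $C^1$ to a parallel orthogonal complex structure $J$ for $x$. Its K\"ahler form is harmonic, and is therefore fixed by the connected isometry group ${\rm SU}(n)$. Hence $J$ is invariant, and in each triple $x_{ij},x_{jk},x_{ik}$ the largest number is the sum of the other two. In $\cU$ the largest is $x_{ik}$ when $i<j<k$. Thus $x\in\cK$.

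\section{The flow on the superadditive cone}\label{S3}

The results of this section hold for all $n\ge3$.

\subsection{Invariance}\label{invariance}

{\it A solution of \eqref{flow} that starts in $\cU$ remains in $\cU$.}

By Nagumo's theorem~\cite{Nagumo}, a relatively closed convex set is forward invariant under a smooth vector field if the field lies in the tangent cone at every boundary point. So we must show that $\dot D_{ijk}\ge0$ whenever $x\in\cU$ and $D_{ijk}=0$. Write $a=x_{ij}$, $b=x_{jk}$, so that $x_{ik}=a+b$. Then $\tau_{ij}^k=\tau_{jk}^i=0$ and $\tau_{ik}^j=1$, and \eqref{ricci} gives
\begin{equation}\label{Ddot}
\dot D_{ijk}=r_{ij}+r_{jk}-r_{ik}=\sum_{l\ne i,j,k}G_l,\qquad G_l=\tau_{ij}^l+\tau_{jk}^l-\tau_{ik}^l .
\end{equation}
Fix $l$ and put
\[
\rho_1=x_{il},\quad \rho_2=x_{jl},\quad \rho_3=x_{kl},\qquad \xi=\rho_1-\rho_2,\quad \eta=\rho_3-\rho_2 .
\]
Clearing denominators, we find
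\begin{align}
4\rho_1\rho_2\rho_3\,G_l&=(a^2-\xi^2)\rho_3+(b^2-\eta^2)\rho_1-\big((a+b)^2-(\xi-\eta)^2\big)\rho_2\nonumber\\
&=-2\rho_2(ab+\xi\eta)+\eta(a^2-\xi^2)+\xi(b^2-\eta^2)\nonumber\\
&=(a+b-\rho_1-\rho_3)(ab+\xi\eta)-(a+b)(a-\xi)(b-\eta).\label{G}
\end{align}
The reflection $i\mapsto n+1-i$ preserves $\cU$ and the flow, so there are two positions of $l$ to consider.

\medskip
\noindent{\bf 1) The case $k<l$.} Let $p=D_{ijl}$ and $q=D_{jkl}$. Then $\xi=a+p$, $\eta=-b-q$ and $\rho_1=\rho_3+a+b+p+q$. Equation \eqref{G} becomes
\begin{equation}\label{Gout}
4\rho_1\rho_2\rho_3\,G_l=(2\rho_3+p+q)(aq+bp+pq)+(a+b)\,p\,(2b+q).
\end{equation}

\noindent{\bf 2) The case $i<l<j$.} Let $p=D_{ilk}$ and $q=D_{ljk}$. Then $\eta=b+q$, $a+\xi=2\rho_1+p+q$ and $a-\xi=2\rho_2+p+q$. Equation \eqref{G} becomes
\begin{equation}\label{Gin}
4\rho_1\rho_2\rho_3\,G_l=p\,(b+q)(2\rho_1+p+q)+q\big((a+b)(2\rho_2+q)+bp\big).
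\end{equation}

In both cases $p,q\ge0$, so $G_l\ge0$. This proves the invariance.

\subsection{Convergence}\label{convergence}

We use \L ojasiewicz's theorem in the following form, see \cite[Section~2]{AMA}. Near a critical point $y^*$ of a real analytic function $W$ there are constants $c>0$ and $0<\theta<1$ such that
\begin{equation}\label{Loj}
|\nabla W(y)|\ge c\,|W(y)-W(y^*)|^{1-\theta}.
\end{equation}
Moreover, a gradient trajectory of $W$ that has an accumulation point as $t\to\infty$ converges to that point.

{\it If a solution of \eqref{flow} starts in $\cU$, and $W$ is bounded above along it, then it exists for all positive time and converges to a fixed point in $\cU$.}

By \eqref{gradient}, $\dot W=|\dot y|^2$, so $\int|\dot y|^2\,dt<\infty$. By the Cauchy--Schwarz inequality, $y$ is bounded on finite time intervals. Hence the solution exists for all $t\ge0$, and there are times $t_\nu\to\infty$ at which $\nabla W\to0$. We may assume that at these times
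\begin{equation}\label{pinch}
0\le r_{ij}/x_{ij}\le2\qquad\text{for all}\ i<j .
\end{equation}

Fix $1\le m<n$, and sum $r_{ij}/x_{ij}$ over the pairs with $i\le m<j$. A triple $i<j\le m<k$, with $a=x_{ij}$, $b=x_{jk}$, $c=x_{ik}$, contributes
\[
\frac{\tau_{jk}^i}{b}+\frac{\tau_{ik}^j}{c}=\frac{b+c-a}{2bc}.
\]
This is positive because $c\ge a+b$. The triples $i\le m<j<k$ are treated in the same way. Thus
\[
\sum_{i\le m<j}\frac1{x_{ij}}\le\sum_{i\le m<j}\frac{r_{ij}}{x_{ij}}\le\frac{n^2}{2}.
\]
Since $m$ is arbitrary, $x_{ij}(t_\nu)\ge2/n^2$ for every pair. By \eqref{Wdef} and \eqref{pinch}, $\sum\log x_{ij}(t_\nu)$ is at most $W(x(t_\nu))$, which is bounded above. So the $x_{ij}(t_\nu)$ are bounded above as well. The trajectory has an accumulation point, and therefore converges.

\section{Second variation at the K\"ahler--Einstein metric}\label{S4}

For $u,v\in\R^N$ define
\[
\langle u,v\rangle=\sum_{i<j}\frac{u_{ij}v_{ij}}{(j-i)^2},\qquad
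E(u)=\frac12\sum_{i<j<k}\frac{D_{ijk}(u)^2}{(j-i)(k-j)(k-i)} .
\]
All defects vanish at $x^0$, so \eqref{W} gives
\begin{equation}\label{hessian}
W(x^0+u)=W_0+\tfrac12\mathcal Q(u)+O(\|u\|^3),\qquad \mathcal Q(u)=\|u\|^2-E(u).
\end{equation}
For $u\in K$ and any $v$ we have $E(u+v)=E(v)$, and hence
\begin{equation}\label{split}
\mathcal Q(u+v)=\|u\|^2+2\langle u,v\rangle+\mathcal Q(v).
\end{equation}
In particular $\mathcal Q$ is positive definite on $K$. Our task is to enlarge this subspace. We use the notation
\[
H_n=\sum_{d=1}^n\frac1d,\qquad H_0=0,\qquad P_n=\sum_{1\le d<e\le n}\frac1{de}\ge\frac{H_n^2-\zeta(2)}2 .
\]

\subsection{The direction of the normal metric}\label{normal}

{\it For $n\ge200$ the form $\mathcal Q$ is positive definite on $K\oplus\R\one$.}

\medskip
\noindent{\bf 1) The diagonal term.} There are $n-d$ pairs at distance $d$, and
\[
\sum_{a=1}^{d-1}\frac1{a(d-a)}=\frac{2H_{d-1}}d .
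\]
Therefore
\[
\mathcal Q(\one)=\sum_{d=1}^n(n-d)\frac{1-H_{d-1}}{d^2}=n\sum_{d=1}^n\frac{1-H_{d-1}}{d^2}+P_n-H_n .
\]
Euler's identity $\sum_{d\ge1}H_{d-1}/d^2=\zeta(3)$ shows that the last sum, continued to infinity, equals $\zeta(2)-\zeta(3)=0.4428\ldots$. Its terms with $d>n$ are negative, so
\begin{equation}\label{diagonal}
\mathcal Q(\one)\ge0.44\,n+P_n-H_n .
\end{equation}

\noindent{\bf 2) The cross term.} Let $u_{ij}=\phi_j-\phi_i$. Let $A_d$ be the mean of the first $d$ numbers $\phi_i$, and $A_d'$ the mean of the last $d$. Then $\sum_{i=1}^{n-d}(\phi_{i+d}-\phi_i)=d(A_d'-A_d)$. Since $A_n=A_n'$, we obtain
\begin{equation}\label{halves}
\langle u,\one\rangle=\sum_{d=1}^{n-1}\frac{A_n-A_d}{d}+\sum_{d=1}^{n-1}\frac{A_d'-A_n'}{d}.
\end{equation}
The first sum equals
\[
\sum_{j=2}^nH_{j-1}(A_j-A_{j-1})=\sum_{j=2}^n\frac{H_{j-1}}{j(j-1)}\sum_{i<j}u_{ij}.
\]
By the Cauchy--Schwarz inequality its square is at most $\beta_n\|u\|^2$, where
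\begin{align*}
\beta_n&=\sum_{j=2}^n\frac{H_{j-1}^2}{j^2(j-1)^2}\sum_{d=1}^{j-1}d^2
=\frac16\sum_{j=2}^nH_{j-1}^2\left(\frac1{j-1}+\frac1j\right)\\
&\le\frac16\sum_{j=1}^n\frac{H_j^2+H_{j-1}^2}{j}.
\end{align*}
The last sum telescopes, because
\[
\frac{H_j^2+H_{j-1}^2}{j}=\frac23\big(H_j^3-H_{j-1}^3\big)+\frac1{3j^3}.
\]
Thus $\beta_n\le H_n^3/9+\zeta(3)/18$. By reflection, the second sum in \eqref{halves} obeys the same bound. We conclude that
\begin{equation}\label{cross}
\langle u,\one\rangle^2\le B_n\|u\|^2\quad\text{for}\ u\in K,\qquad B_n=\frac49H_n^3+0.27 .
\end{equation}

\noindent{\bf 3) Comparison.} By \eqref{split} and \eqref{cross} it suffices to show that $\mathcal Q(\one)>B_n$. By \eqref{diagonal} this follows from
\[
0.44\,n>f(H_n),\qquad f(L)=\frac49L^3-\frac12L^2+L+1.1 .
\]
The function $f$ is increasing, and $H_n\le L(n):=\log n+0.6$ for $n\ge200$. At $n=200$ we have $L(n)<5.9$ and $f(5.9)<81<88$. For real $n\ge200$,
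\[
\frac{d}{dn}f(L(n))\le\frac{4L(n)^2}{3n}\le\frac{4\cdot5.9^2}{600}<0.44,
\]
since $L(n)^2/n$ is decreasing. So the inequality holds for all $n\ge200$.

\medskip
Some restriction on $n$ is necessary. For $n=3$ one has $\mathcal Q(\one)=2$, whereas $\langle x^0,\one\rangle^2/\|x^0\|^2=25/12$. There the direction transverse to $K$ is stable, in agreement with~\cite{GM}.

\subsection{The coindex}

We now localize the preceding calculation. Let $w=300$, and choose $\lfloor n/w\rfloor$ disjoint intervals $I_m$, each of $w$ consecutive indices. Define $e^m\in\R^N$ by $e^m_{ij}=1$ if $i,j\in I_m$, and $e^m_{ij}=0$ otherwise. No triple has two indices in each of two different intervals, so the vectors $e^m$ are mutually orthogonal for $\mathcal Q$.

The pairs and triples inside $I_m$ contribute at least $0.44\,w+P_w-H_w$ to $\mathcal Q(e^m)$, by \eqref{diagonal}. The only other terms come from triples with exactly two indices in $I_m$. Consider those with $i,j\in I_m$ and $k$ to the right of $I_m$. For given $a=j-i$ and $b=k-j$ there are at most $\min(b,w-a)$ of them. Counting both sides of the interval, we see that such triples contribute to $E(e^m)$ at most
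\[
\sum_{a=1}^{w-1}\frac1a\sum_{b\ge1}\frac{\min(b,w-a)}{b(a+b)}
\le\sum_{a=1}^{w-1}\frac{H_w-H_a+1}{a}\le P_w+H_w .
\]
Here the terms with $b>w-a$ were estimated using $a+b\ge b+1$. Since $H_{300}<6.3$, it follows that
\[
\mathcal Q(e^m)\ge0.44\,w-2H_w>119,\qquad B_w<112 .
\]

For $u\in K$ let $\|u\|_m$ be the norm of the restriction of $u$ to the pairs in $I_m$. Then $\sum_m\|u\|_m^2\le\|u\|^2$, and \eqref{cross} gives $\langle u,e^m\rangle^2\le112\,\|u\|_m^2$. So \eqref{split} yields, for a real vector $c=(c_m)$,
\[
\mathcal Q\Big(u+\sum_mc_me^m\Big)\ge\|u\|^2-2\sqrt{112}\,\|u\|\,|c|+119\,|c|^2 .
\]
The right side is positive unless $u=0$ and $c=0$. Together with Section~\ref{normal}, this shows that $\mathcal Q$ is positive definite on a subspace of dimension $n-1+\max\{1,\lfloor n/300\rfloor\}$.

On the hypersurface of metrics with the volume of $x^0$, the function $W$ is half the scalar curvature plus a constant. Restriction to this hypersurface lowers the dimension of a positive subspace by at most one. This proves~C.

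\section{K\"ahler to non-K\"ahler limits}\label{S5}

From now on $n\ge200$. An unstable direction alone does not give a convergent flow, since the solution may collapse. We use the $n-1$ K\"ahler parameters to prevent this.

\subsection{Perturbed K\"ahler--Einstein $\to$ non-K\"ahler Einstein}\label{shooting}

Define $\pi\colon\cU\to\R_+^{n-1}$ by $\pi(x)=(x_{12},x_{23},\dots,x_{n-1,n})$, so that $\pi(x(a))=a$. Let $a^0=(1,\dots,1)$ and $\Sigma=\pi^{-1}(a^0)$.

\medskip
\noindent{\bf 1) The function $W$ is bounded above on $\Sigma$.} For $x\in\Sigma$, superadditivity gives $x_{ij}\ge j-i$. Let $\kappa$ be the largest of the numbers $D_{ijk}^2/(x_{ij}x_{jk}x_{ik})$. For positive $a,b,c$, the inequality $(c-a-b)^2\le\kappa abc$ implies $c\le2(a+b)+\kappa ab$. Applied to the triple $i<j<j+1$, it gives $x_{i,j+1}\le(4+\kappa)x_{ij}$. Hence $x_{ij}\le(4+\kappa)^n$, and by \eqref{W}
\[
W(x)\le N+Nn\log(4+\kappa)-\frac\kappa4 .
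\]
The right side is bounded above for $\kappa\ge0$. Fix a number $M>\sup_\Sigma W$. Since $x^0\in\Sigma$, we have $M>W_0$.

\medskip
\noindent{\bf 2) A perturbation of the K\"ahler cone.} By Section~\ref{normal}, the restriction of $W$ to $K\oplus\R\one$ has a strict local minimum at $x^0$. Let $\chi\ge0$ be a continuous function on $\R_+^{n-1}$ with $\chi(a^0)>0$ and compact support. Put
\[
\gamma(a)=x(a)-\chi(a)\one .
\]
All defects of $\gamma(a)$ equal $\chi(a)$, so $\gamma(a)\ne x^0$ for every $a$. If $\chi$ and its support are small enough, then $\gamma$ takes values in $\cU$, and
\[
W_0<W(\gamma(a))<M\qquad\text{for}\ a\in\operatorname{supp}\chi .
\]
We can also place $\gamma(\operatorname{supp}\chi)$ in any prescribed neighborhood of $x^0$.

\medskip
\noindent{\bf 3) Some solution stays below the level $M$.} Suppose, to the contrary, that for every $a$ the solution starting at $\gamma(a)$ reaches the set $\{W\ge M\}$. Let $\Gamma(a)$ be the first point at which it does so. By Section~\ref{invariance}, $\Gamma(a)\in\cU$.

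The point $\Gamma(a)$ is never a fixed point. Indeed, either it lies on a nonconstant solution, or it is the initial point and belongs to $\cK\setminus\{x^0\}$. So $\dot W>0$ at $\Gamma(a)$, and the first entrance time depends continuously on $a$. Thus $\Gamma$ is continuous.

Outside a compact set of parameters we have $\gamma(a)=x(a)$ and $W(x(a))>M$, and there $\pi(\Gamma(a))=a$. A continuous self-map of $\R_+^{n-1}\cong\R^{n-1}$ that is the identity outside a compact set has degree one, and so is onto. Hence $\Gamma(a)\in\Sigma$ for some $a$. This contradicts the choice of $M$.

\medskip
There is therefore a parameter $a$ such that $W<M$ along the whole forward solution from $\gamma(a)$. It belongs to $\operatorname{supp}\chi$. For otherwise the solution would be a nonconstant solution of \eqref{KRF}. It would then leave every compact subset of $\cK$, and $W$ would tend to $+\infty$.

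By Section~\ref{convergence} the solution converges to a fixed point in $\cU$. The value of $W$ at the limit exceeds $W_0$, so the limit is not $x^0$. It therefore lies outside $\cK$. We have shown:

{\it Every neighborhood of $x^0$ contains a point of $\cU$ whose forward solution satisfies $W_0<W<M$ and converges to a non-K\"ahler Einstein metric.}

\subsection{K\"ahler--Einstein $\to$ non-K\"ahler Einstein}

We pass to a limit to obtain the ancient solution. Let $y^0=\log x^0$, and let $\mathcal B$ be a closed ball centered at $y^0$ on which \eqref{Loj} holds with $y^*=y^0$. Every critical point in $\mathcal B$ has $W=W_0$.

Take solutions $y^\nu(t)$ as in Section~\ref{shooting} with $y^\nu(0)\to y^0$. Their limits have $W>W_0$, so they lie outside $\mathcal B$. Let $t_\nu$ be the first time at which $y^\nu$ meets $\partial\mathcal B$. Then $t_\nu\to\infty$, because $y^0$ is a fixed point. For $0\le t\le t_\nu$, inequality \eqref{Loj} gives
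\[
\frac d{dt}(W-W_0)^\theta=\theta(W-W_0)^{\theta-1}|\nabla W|^2\ge c\theta\,|\dot y^\nu| .
\]
After integration,
\begin{equation}\label{length}
c\theta\,|y^\nu(t)-y^\nu(0)|\le\big(W(y^\nu(t))-W_0\big)^\theta .
\end{equation}

Pass to a subsequence for which $y^\nu(t_\nu)$ converges, and let $y(t)$ be the solution with this limit as its value at $t=0$. On its interval of existence, $y(t)$ is the limit of $y^\nu(t_\nu+t)$. So the corresponding metrics lie in $\cU$ and satisfy $W_0\le W\le M$. Moreover $y(t)\in\mathcal B$ for $t\le0$, so the solution exists for all negative time. From \eqref{length} we get
\begin{equation}\label{length2}
c\theta\,|y(t)-y^0|\le\big(W(y(t))-W_0\big)^\theta,\qquad t\le0 .
\end{equation}

Since $W$ is monotone and bounded below along the solution, $\nabla W\to0$ along a sequence of times tending to $-\infty$. By \eqref{Loj} and monotonicity, $W(y(t))\to W_0$ as $t\to-\infty$. Then \eqref{length2} shows that $y(t)\to y^0$.

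At $t=0$ the solution is on $\partial\mathcal B$, so \eqref{length2} gives $W(y(0))>W_0$. By Section~\ref{convergence} the solution converges, as $t\to+\infty$, to a fixed point $g_\infty\in\cU$ with $W>W_0$. Thus $g_\infty\in\cU\setminus\cK$, and by Section~\ref{cones} it has a $C^1$ neighborhood free of K\"ahler metrics. Convergence of the coefficients $x_{ij}$ is smooth convergence of the metrics. The substitution \eqref{unscale} now proves~A.

\medskip
For the other even dimensions, take the product of this solution on $F_{200}$ with $\mathbb{CP}^m$, carrying the Fubini--Study metric with $\Ric=g$. The second factor is stationary under the rescaled flow, so the backward limit is K\"ahler--Einstein. A parallel complex structure for the forward limit would be invariant under ${\rm SU}(200)\times{\rm SU}(m+1)$. The isotropy representations of the two factors have no summand in common, so it would preserve each factor. It would then make $g_\infty$ K\"ahler, which is impossible.

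\subsection{Absence of limits non-K\"ahler $\to$ K\"ahler--Einstein}

{\it No solution of \eqref{flow} in $\cU\setminus\cK$ converges to $x^0$ as $t\to+\infty$.}

Let $\mathcal A$ be the linearization at $x^0$ of the vector field $X(x)=x-r(x)$. Since $X_{ij}=x_{ij}^2\,\partial W/\partial x_{ij}$, it is self-adjoint for $\langle\ ,\ \rangle$, with $\langle\mathcal Au,u\rangle=\mathcal Q(u)$. It preserves $K$. By Section~\ref{normal}, its largest eigenvalue $\mu$ on $\R^N/K$ is positive. For $u\in C$ and small $\varepsilon>0$ we have $x^0+\varepsilon u\in\cU$. So the invariance of $\cU$ implies that $e^{t\mathcal A}C\subset C$ for $t\ge0$. We now use an argument of Perron--Frobenius type.

\medskip
\noindent{\bf 1) A nonnegative eigenfunctional.} The cone $C/K$ is closed and contains no line. Hence the linear functionals on $\R^N/K$ that are nonnegative on it form a set with interior points. Choose one of them, $\ell_0$, with a nonzero component in the $\mu$-eigenspace. Then
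\[
\ell=\lim_{t\to\infty}e^{-\mu t}\,\ell_0\circ e^{t\mathcal A}
\]
is nonzero, vanishes on $K$, is nonnegative on $C$, and satisfies $\ell\circ\mathcal A=\mu\ell$.

\medskip
\noindent{\bf 2) The functional is positive on $C\setminus K$.} The set $C_0=C\cap\ker\ell$ is invariant under $e^{t\mathcal A}$, $t\ge0$. Let $Z$ be the set of triples whose defects vanish identically on $C_0$. If $Z$ were empty, a sum of elements of $C_0$ would be interior to $C$, forcing $\ell=0$. So $Z$ contains some triple $i<j<k$.

For $u\in C_0$ we have $D_{ijk}(e^{t\mathcal A}u)=0$, and hence $D_{ijk}(\mathcal Au)=0$. Thus the sum \eqref{Ddot}, evaluated at $x^0+\varepsilon u$, is $O(\varepsilon^2)$. All its terms are nonnegative. In \eqref{Gout} and \eqref{Gin} both $p$ and $q$ occur linearly with positive coefficients, so the corresponding defects of $u$ vanish. By \eqref{cocycle}, all four defects of $u$ in the quadruple $\{i,j,k,l\}$ vanish, for every $l$.

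It follows that $Z$ is closed under replacement of one index. So $Z$ contains all triples, and $C_0=K$. By compactness of the unit sphere in $\R^N/K$, there is a constant $c_1$ with $\operatorname{dist}(x,K)\le c_1\ell(x)$ for $x\in C$.

\medskip
\noindent{\bf 3) Growth near $x^0$.} The smooth function $\ell\circ X-\mu\ell$ vanishes on $\cK$, and its differential vanishes at $x^0$. By the mean value theorem it is $O\big(\|x-x^0\|\operatorname{dist}(x,K)\big)$. Therefore
\[
\frac d{dt}\ell(x)\ge\frac\mu2\,\ell(x)
\]
for solutions in $\cU$ near $x^0$. A solution that starts outside $\cK$ never meets $\cK$, so $\ell>0$ along it. Since $\ell(x^0)=0$, it cannot converge to $x^0$.

\medskip
To deduce B, take as the cone the interior of $\cU$, and scale the given Ricci flow so that $T=\frac12$. If $g(s)/(1-2s)$ converges, its limit is a fixed point of \eqref{flow} in $\cU$. We have just seen that it is not $x^0$, so it is not K\"ahler.

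\section{Scope of the counterexample and final comments}\label{S6}

In the flow of statement A, the metrics $g(s)/(1-2s)$ with $s$ very negative are as close to $g_{\rm KE}$ as we please, in every $C^k$ norm. They are even Hermitian for the same complex structure. Each of them shrinks to a point with a Type~I singularity modeled on $g_\infty$. So the rescaled flow does not stay near the K\"ahler metrics, and its singularity model is not K\"ahler.

The examples leave two restricted forms of the conjecture open. The first concerns low dimensions, including the four-dimensional setting of~\cite{IKS}. The bound $n\ge200$ comes from a single test vector and has not been optimized, but the mechanism is absent for $n=3$. The second concerns the singularity models of generic perturbations. The shooting argument adjusts the K\"ahler parameters, and we do not claim that the initial metrics with non-K\"ahler singularity models fill an open set.

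Finally, $g_\infty$ is obtained by a topological argument, and we have no formula for it. It would be interesting to know whether it is the only fixed point in $\cU\setminus\cK$.

\end{document}
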